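\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\capa}{\operatorname{cap}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title[Wolff's inequality for multi-parameter potentials]
{Wolff's inequality for multi-parameter potentials and equations with sub-natural growth terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an inequality of Wolff type for nonlinear potentials $\W\mu$ on $\R^{n_1}\times\dots\times\R^{n_d}$, for all $d$ and $1<p<\infty$. These potentials violate the maximum principle when $d\ge2$. The inequality shows that their moments of every order $t>p-1$ are nevertheless controlled by their values on the support of $\mu$.

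As applications, we characterize the $L^p\to L^r(\sigma)$ trace inequality for product Riesz potentials when $0<r<p$, and the existence of positive solutions $u\in L^s(\sigma)$, $s>q$, to $u=\W(u^qd\sigma)$ when $0<q<p-1$. For $p=2$ this is the equation
\[
(-\Delta_{x_1})^{\alpha_1}\cdots(-\Delta_{x_d})^{\alpha_d}u=\sigma u^q .
\]
We also show that the maximum principle holds outside a set of exponentially small capacity.

The proofs are based on a majorization theorem for the Hardy operator on products of trees.
\end{abstract}
\maketitle

\section{Introduction}\label{sect:intro}

Let $1<p<\infty$, $p'=\frac p{p-1}$, and $0<\alpha<\frac np$. To a measure $\sigma$ in the cone $\M^+(\R^n)$ of positive Radon measures one associates the Riesz and Wolff potentials
\[
\I_\alpha\sigma(x)=\int_{\R^n}\frac{d\sigma(y)}{|x-y|^{n-\alpha}},\qquad
\W_{\alpha,p}\sigma(x)=\int_0^\infty\Big[\frac{\sigma(B(x,\rho))}{\rho^{n-\alpha p}}\Big]^{\frac1{p-1}}\frac{d\rho}\rho .
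\]
They are linked by Wolff's inequality (\cite{HW}; see also \cite{AH}),
\begin{equation}\label{wolff}
\int_{\R^n}(\I_\alpha\sigma)^{p'}dx\approx\int_{\R^n}\W_{\alpha,p}\sigma\,d\sigma
\approx\sum_Q\frac{\sigma(Q)^{p'}}{\ell(Q)^{\frac{n-\alpha p}{p-1}}},
\end{equation}
where $Q$ runs over the dyadic cubes and $\ell(Q)$ is the side length.

Wolff potentials govern two closely related problems. The first is the trace inequality $\|\I_\alpha f\|_{L^r(\sigma)}\le C\|f\|_{L^p}$ in the upper triangle case $0<r<p$. It holds exactly when $\W_{\alpha,p}\sigma\in L^{r(p-1)/(p-r)}(\sigma)$ (\cite{COV}, \cite{V1}). The second is the equation $u=\W_{\alpha,p}(u^qd\sigma)$ with $0<q<p-1$. For $\alpha=1$ it models $-\Delta_pu=\sigma u^q$, in view of the estimates of Kilpel\"ainen and Mal\'y \cite{KM}. After the work of Brezis and Kamin \cite{BK} on bounded solutions, solutions in $L^s(\sigma)$ were studied in \cite{CV1}, \cite{V2}, \cite{HS}. Pointwise estimates by intrinsic potentials were found in \cite{CV2}, and Verbitsky \cite{V3} characterized solutions in $L^r(\R^n)$ by extending \eqref{wolff} to those potentials.

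This theory depends on the weak maximum principle,
\begin{equation}\label{wmp}
\sup_{\R^n}\W_{\alpha,p}\sigma\le C\sup_{\operatorname{supp}\sigma}\W_{\alpha,p}\sigma ,
\end{equation}
or on the boundedness of the dyadic maximal operator with respect to an arbitrary measure. In the work on general kernels, a maximum principle is a standing hypothesis (\cite{GV}, \cite{QV}, \cite{V2}).

Here we treat the multi-parameter setting, in which both tools fail. From now on,
\[
\R^n=\R^{n_1}\times\dots\times\R^{n_d},\qquad 0<\alpha_i<\frac{n_i}p,\qquad \beta_i=n_i-\alpha_ip .
\]
For $\rho\in(0,\infty)^d$ we write $B(x,\rho)=\prod_iB(x_i,\rho_i)$, and we set
\begin{align*}
\I\sigma(x)&=\int_{\R^n}\prod_{i=1}^d|x_i-y_i|^{\alpha_i-n_i}\,d\sigma(y),\\
\W\sigma(x)&=\int_{(0,\infty)^d}\Big[\frac{\sigma(B(x,\rho))}{\rho_1^{\beta_1}\cdots\rho_d^{\beta_d}}\Big]^{\frac1{p-1}}
\frac{d\rho_1}{\rho_1}\cdots\frac{d\rho_d}{\rho_d}.
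\end{align*}
The operator $\I f=\I(f\,dx)$ generates the Sobolev space of dominating mixed smoothness $(\alpha_1,\dots,\alpha_d)$. The associated capacity is
\[
\capa(E)=\inf\{\|f\|_{L^p}^p:\ f\ge0,\ \I f\ge1\text{ on }E\}.
\]
We call $\tau$ a \emph{trace measure} if $\|\I f\|_{L^p(\tau)}\le\|f\|_{L^p}$ for all $f\ge0$.

Multi-parameter potentials have been studied mainly on products of trees, in connection with the Dirichlet space on the polydisc. For $p=d=2$, Arcozzi, Mozolyako, Perfekt and Sarfatti \cite{AMPS} showed that \eqref{wmp} fails. They replaced it by a power decay of the capacity of the set where an equilibrium potential is large. The $L^2\to L^2$ trace inequality was characterized by testing on single rectangles for $d=2$ in \cite{AMPVZ}, for $d=3$ in \cite{MPVZ}, and recently for all $d$ by Paparizos and Psaromiligkos \cite{PP}. Obstructions to the methods of \cite{AMPS}, \cite{AMPVZ}, \cite{MPVZ}, in particular when $p\ne2$, are described in \cite{MPV}, \cite{MV}. For embeddings with $r>p$, see \cite{TY}. We know of no earlier Wolff potential characterization for either of the two problems above when $d\ge2$, even if $p=2$.

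Our main result is the following substitute for the maximum principle. Unless stated otherwise, constants depend only on $d$, the $n_i$ and $\alpha_i$, and the exponents involved.

\begin{Thm}\label{thm:main}
Let $d\ge1$, $1<p<\infty$, and $p-1<t<\infty$. Suppose that $\mu\in\M^+(\R^n)$ and $\int(\W\mu)^{t-p+1}d\mu<\infty$. Then there exists $f\ge0$ such that
\begin{equation}\label{main1}
(\W\mu)^{\frac tp}\le\I f\ \text{ on }\R^n,\qquad \|f\|_{L^p}^p\le C\int_{\R^n}(\W\mu)^{t-p+1}d\mu .
\end{equation}
Consequently, for every nonzero $\nu\in\M^+(\R^n)$,
\begin{equation}\label{main2}
\int_{\R^n}\frac{(\W\mu)^t}{(\W\nu)^{p-1}}\,d\nu\le C\int_{\R^n}(\W\mu)^{t-p+1}d\mu .
\end{equation}
\end{Thm}

In \eqref{main2} the integrand is taken to be zero where $\W\nu=\infty$. The two integrals coincide for $\nu=\mu$. The case $t=p$ follows by applying \eqref{wolff} in each variable, so the content of the theorem is the range $t\ne p$. For $d=1$, \eqref{main2} is close to the mutual energy estimates of \cite{HS}.

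Theorem \ref{thm:main} and its proof lead to a solution of both problems.

\begin{Thm}\label{thm:trace}
Let $1<p<\infty$, $0<r<p$, and $\sigma\in\M^+(\R^n)$. The inequality
\begin{equation}\label{trace}
\|\I f\|_{L^r(\sigma)}\le K\|f\|_{L^p},\qquad f\ge0,
\end{equation}
holds if and only if $\W\sigma\in L^{\frac{r(p-1)}{p-r}}(\sigma)$. The least constant satisfies
\[
K^{\frac{pr}{p-r}}\approx\int_{\R^n}(\W\sigma)^{\frac{r(p-1)}{p-r}}d\sigma .
\]
\end{Thm}

Next, consider the equation
\begin{equation}\label{eq}
u=\W(u^qd\sigma)\quad\text{in }\R^n .
\end{equation}
For $p=2$, $\W$ is a constant multiple of the product Riesz potential of order $(2\alpha_1,\dots,2\alpha_d)$. Up to a constant factor, \eqref{eq} is then the integral form of
$(-\Delta_{x_1})^{\alpha_1}\cdots(-\Delta_{x_d})^{\alpha_d}u=\sigma u^q$. Finite energy solutions correspond to $s=1+q$ in the following theorem.

\begin{Thm}\label{thm:eq}
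Let $1<p<\infty$, $0<q<p-1$, $q<s<\infty$, and let $\sigma\in\M^+(\R^n)$ be nonzero. The following are equivalent.

(i) Equation \eqref{eq} has a positive solution $u\in L^s(\sigma)$.

(ii) There is a nonzero $u\ge0$ in $L^s(\sigma)$ with $u\ge\W(u^qd\sigma)$ $d\sigma$-a.e.

(iii) $\W\sigma\in L^{\frac{s(p-1)}{p-1-q}}(\sigma)$.

(iv) There is $K<\infty$ with $\|\W(v^qd\sigma)\|_{L^s(\sigma)}\le K\|v\|_{L^s(\sigma)}^{\frac q{p-1}}$ for all $v\ge0$.

\noindent Moreover, every positive solution $u\in L^s(\sigma)$ satisfies
\begin{equation}\label{two-sided}
\int_{\R^n}u^sd\sigma\approx\int_{\R^n}(\W\sigma)^{\frac{s(p-1)}{p-1-q}}d\sigma .
\end{equation}
\end{Thm}

\begin{Rem}
Suppose that $\alpha_i/n_i=a$ for all $i$. Then $\I:L^p\to L^{p/(1-ap)}$, by the Hardy--Littlewood--Sobolev inequality in each variable. By \eqref{main1} with $\mu=u^q\sigma$, the solution in Theorem \ref{thm:eq} lies in $L^r(\R^n)$ for $r=\frac{s-q+p-1}{1-ap}$. As $s$ varies, this covers all $r>\frac{p-1}{1-ap}$, and extends the sufficient condition of \cite{SV}. We do not obtain a multi-parameter version of the necessary and sufficient $L^r(\R^n)$ criterion of \cite{V3}.
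\end{Rem}

Letting $t\to\infty$ gives an estimate of John--Nirenberg type.

\begin{Thm}\label{thm:exp}
Let $1<p<\infty$, and let $\mu\in\M^+(\R^n)$ be finite. Suppose that $\W\mu\le1$ $d\mu$-a.e., or that $\mu$ is a trace measure. Then
\begin{equation}\label{exp}
\capa\{\W\mu>\Lambda\}\le\exp(-c\Lambda^{1/d})\,\mu(\R^n),\qquad\Lambda\ge\Lambda_0,
\end{equation}
where $c,\Lambda_0>0$ do not depend on $\mu$. In the class of trace measures, the exponent $1/d$ cannot be increased.
\end{Thm}

To our knowledge, only power rates of decay were known for $d\ge2$, and only for $p=2$. We do not determine the best exponent under the first hypothesis.

The discrete estimates behind these theorems hold for arbitrary product weights on trees. They therefore apply to the Dirichlet space $\mathcal D(\D^d)$, normed by $\|\sum a_kz^k\|^2=\sum|a_k|^2\prod_i(k_i+1)$, and complement the case $r=2$ treated in \cite{PP}. For a measure $\mu$ on $\D^d$, put
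\[
V\mu(z)=\int_{\D^d}\prod_{i=1}^d\log\frac4{|1-z_i\bar\zeta_i|}\,d\mu(\zeta).
\]

\begin{Cor}\label{cor:disc}
Let $0<r<2$, and let $\mu$ be a finite positive measure on $\D^d$. Then $\mathcal D(\D^d)$ embeds boundedly in $L^r(\mu)$ if and only if $V\mu\in L^{\frac r{2-r}}(\mu)$.
\end{Cor}

The main point of the proof is that every potential has a majorant $H$ of comparable norm whose powers $H^\gamma$, $0<\gamma<1$, are good weights for the Hardy operator. We construct $H$ by induction on $d$. The construction combines the iteration of Rubio de Francia \cite{RdF} with a minimax choice of weights, in the spirit of Maurey \cite{Mau}. Expansions of a product of potentials into mixed terms were used earlier in \cite{AMPS} and \cite{MPVZ}.

Sec.~\ref{sect:pot} contains the basic properties of $\W$ and its dyadic models. The majorization theorem and the discrete form of Theorem \ref{thm:main} are proved in Sec.~\ref{sect:trees}. The results stated above are deduced in Sec.~\ref{sect:proofs}.

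\section{Nonlinear potentials}\label{sect:pot}

A \emph{product lattice} $\RR$ consists of the rectangles $R=Q_1\times\dots\times Q_d$, where each $Q_i$ belongs to a fixed dyadic lattice in $\R^{n_i}$. We set
\[
\lambda(R)=\prod_{i=1}^d\ell(Q_i)^{-\frac{\beta_i}{p-1}},\qquad
\W^\RR\nu=\sum_{R\in\RR}\lambda(R)\,\nu(R)^{p'-1}\chi_R .
\]
Apply the one-third trick (see, e.g., \cite{HLP}) in each variable. It gives finitely many product lattices, the standard one among them, such that every $B(x,\rho)$ lies in a rectangle from one of them with $\rho_i\le\ell(Q_i)\le C\rho_i$. Conversely, $x\in R$ implies $R\subset B(x,\rho)$ whenever $\rho_i>\sqrt{n_i}\,\ell(Q_i)$ for all $i$. Splitting the integral defining $\W\nu$ into dyadic ranges of the $\rho_i$, we get
\begin{equation}\label{lattices}
\W\nu\approx\max_\RR\W^\RR\nu,
\end{equation}
where the maximum is over this finite family.

\begin{Lem}\label{lem:dom}
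Let $g\ge0$ be a finitely supported function on a product lattice $\RR$. Then there exists $f\ge0$ such that
\[
\sum_Rg(R)\lambda(R)\chi_R\le\I f\ \text{ on }\R^n,\qquad\|f\|_{L^p}^p\le C\sum_Rg(R)^p\lambda(R).
\]
\end{Lem}

\begin{proof}
Let $a(R)=\prod_i\ell(Q_i)^{\alpha_i}$ and $f_0=\max_Rg(R)\lambda(R)a(R)^{-1}\chi_R$. Since $|R|a(R)^{-p}=\lambda(R)^{1-p}$, we have $\|f_0\|_{L^p}^p\le\sum g^p\lambda$. Summing a geometric series in each variable gives $\sum_{R\ni x,y}a(R)/|R|\le C\prod_i|x_i-y_i|^{\alpha_i-n_i}$. Hence
\[
C\,\I f_0(x)\ge\sum_{R\ni x}\frac{a(R)}{|R|}\int_Rf_0\,dy\ge\sum_{R\ni x}g(R)\lambda(R),
\]
and we take $f=Cf_0$.
\end{proof}

The next lemma is a nonlinear Schur test, well known for $d=1$. Note that $\W\nu$ is bounded below by a positive constant on each bounded set if $\nu\neq0$.

\begin{Lem}\label{lem:schur}
There is $c_0>0$ such that $c_0(\W\nu)^{1-p}\nu$ is a trace measure for every nonzero $\nu\in\M^+(\R^n)$.
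\end{Lem}

\begin{proof}
Let $\RR$ be the standard lattice. For every $\mu\in\M^+(\R^n)$,
\begin{equation}\label{wolff-prod}
\int_{\R^n}(\I\mu)^{p'}dx\le C\sum_{R\in\RR}\lambda(R)\mu(R)^{p'}.
\end{equation}
Indeed, fix $x'=(x_2,\dots,x_d)$. Then $\I\mu(\cdot,x')$ is the Riesz potential of order $\alpha_1$ of the measure $E\mapsto\I'[\mu(E\times\cdot)](x')$, where $\I'$ acts in $x'$. Apply \eqref{wolff} in $x_1$, integrate in $x'$, and use induction on $d$.

Let $U=\W\nu$, $\tau=U^{1-p}\nu$, and $0\le\psi\in L^{p'}(\tau)$. By \eqref{wolff-prod}, H\"older's inequality and \eqref{lattices},
\begin{align*}
\|\I(\psi\tau)\|_{L^{p'}}^{p'}&\le C\sum_R\lambda(R)\nu(R)^{p'-1}\int_R\psi^{p'}U^{-p}d\nu\\
&=C\int\psi^{p'}U^{-p}\,\W^\RR\nu\,d\nu\le C\int\psi^{p'}d\tau .
\end{align*}
The lemma follows by duality.
\end{proof}

\begin{Rem}
Here is an example showing that \eqref{wmp} fails for $d=2$. Let $a_j=2^{-j/\beta_1}$ and $b_j=2^{j/\beta_2}$. Let $\mu_j$ be normalized Lebesgue measure on
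$\{a_j/2\le|x_1|\le a_j,\ b_j/2\le|x_2|\le b_j\}$, and let $\mu=\sum_{j=1}^N\mu_j$. Then
\[
\W\mu_j(x)\le C\big[(a_j+|x_1|)^{\beta_1}(b_j+|x_2|)^{\beta_2}\big]^{-\frac1{p-1}},
\]
so $\W\mu_j\le C2^{-|j-k|/(p-1)}$ on $\operatorname{supp}\mu_k$. The map $\mu\mapsto(\W\mu)^{\min(1,p-1)}$ is subadditive, so $\W\mu\le C$ on $\operatorname{supp}\mu$. However, each of the disjoint ranges $\rho\in(a_j,a_{j-1})\times(b_j,b_{j+1})$ contributes at least a fixed amount to $\W\mu(0)$. Thus $\W\mu(0)\ge cN$.
\end{Rem}

We will also use Maurey's factorization theorem (\cite{Mau}; \cite[Ch.~VI]{GR}). \textit{Let $0<r<p<\infty$, let $\sigma$ be $\sigma$-finite, and let $T$ be a linear operator from a Banach space to $L^r(\sigma)$ such that
\begin{equation}\label{maurey1}
\Big\|\Big(\sum_j|Tf_j|^p\Big)^{1/p}\Big\|_{L^r(\sigma)}\le K\Big(\sum_j\|f_j\|^p\Big)^{1/p}
\end{equation}
for all finite families $(f_j)$. Then there is $w\ge0$ such that, for all $f$,}
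\begin{equation}\label{maurey2}
\int w^{\frac r{p-r}}d\sigma\le1,\qquad\int|Tf|^p\,\frac{d\sigma}w\le K^p\|f\|^p .
\end{equation}
Here $0/0=0$. In our applications some $Tf$ vanishes nowhere, so $w>0$ $d\sigma$-a.e.

\section{Majorants on products of trees}\label{sect:trees}

A \emph{tree} is a finite partially ordered set in which the elements above any given element form a chain. Let $Y=T_1\times\dots\times T_d$ be a product of trees with the product order $\preceq$. Let $\lambda(y)=\prod_i\lambda_i(y_i)$, where the $\lambda_i>0$ are arbitrary. In this section all functions are nonnegative, $\|f\|_p^p=\sum_Yf^p\lambda$, and $C$ depends only on $p$ and $d$ unless stated otherwise.

For a function $f$ and a measure $\nu$ on $Y$, let
\[
If(x)=\sum_{y\succeq x}f(y)\lambda(y),\qquad\widehat\nu(y)=\nu\{x:x\preceq y\},\qquad W\nu=I(\widehat\nu^{\,p'-1}).
\]
Then $\int If\,d\nu=\sum f\,\widehat\nu\,\lambda$. Every $H=Ih$ is monotone:
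\begin{equation}\label{mono}
H(x)\ge H(y)\quad\text{if }x\preceq y .
\end{equation}
We measure the size of a function $F$ by
\[
[F]=\min\{\|f\|_p:\ If\ge F\}.
\]
This functional is monotone, homogeneous and subadditive. By Young's inequality,
\begin{equation}\label{logconv}
[F^\theta G^{1-\theta}]\le[F]^\theta[G]^{1-\theta},\qquad0<\theta<1 .
\end{equation}

A measure $\tau$ on $Y$ is a \emph{trace measure} if $\int F^pd\tau\le[F]^p$ for all $F$. By duality, this is equivalent to
\begin{equation}\label{dual}
\|\widehat{\psi\tau}\|_{p'}^{p'}\le\int\psi^{p'}d\tau\quad\text{for all }\psi .
\end{equation}
The use of H\"older's inequality in the proof of Lemma \ref{lem:schur} shows that $(W\nu)^{1-p}\nu$ satisfies \eqref{dual} for every $\nu$.

\begin{Thm}\label{thm:discrete}
Let $p-1<t<\infty$, and let $\tau$ be a trace measure on $Y$. Then, for every function $G$,
\begin{equation}\label{discrete}
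\big[\big(W(G^{p-1}\tau)\big)^{t/p}\big]^{p/t}\le C_t\|G\|_{L^t(\tau)} .
\end{equation}
The constant $C_t$ depends only on $p,d,t$, and $C_t\le Ct^d$ for $t\ge p$.
\end{Thm}

We will derive this from the following majorization theorem. Throughout this section, $0\le\gamma<1$ and $m\ge1$ are related by $m=\frac1{1-\gamma}$.

\begin{Thm}\label{thm:major}
(i) For every $f\not\equiv0$ there is $h>0$ with $h\ge f$ and $\|h\|_p\le C\|f\|_p$, such that $H=Ih$ satisfies
\begin{equation}\label{major1}
[H^\gamma Ik]\le Cm^d\|H^\gamma k\|_p\quad\text{for all }k .
\end{equation}

(ii) For every $k$,
\begin{equation}\label{major2}
[(Ik)^m]^{1/m}\le Cm^d\|k\|_*,\quad\text{where }\ \|k\|_*=\max_{\|h\|_p\le1}\|(Ih)^\gamma k\|_p .
\end{equation}
\end{Thm}

The proof of Theorem \ref{thm:major} is divided into four lemmas. For $w>0$ and $\kappa\ge0$, let $N(\kappa,w)$ and $A(w)$ be the least constants in
\[
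\|\kappa\,w\,Ik\|_p\le N(\kappa,w)\|wk\|_p,\qquad[w\,Ik]\le A(w)\|wk\|_p .
\]
Both are finite, since $Y$ is finite. Neither changes when $w$ is multiplied by a positive constant.

\begin{Lem}\label{lem:elem}
(a) $N(\kappa,w)\le N(\kappa,1)A(w)$.

(b) $N(\kappa,w_0^\theta w_1^{1-\theta})\le N(\kappa,w_0)^\theta N(\kappa,w_1)^{1-\theta}$ for $0<\theta\le1$.

(c) If $H=Ih>0$, then $N(\kappa,H^\gamma)$ and $A(H^\gamma)$ are nondecreasing in $\gamma$.

(d) If $0<H\le H'$, then $N(b/H',(H')^\gamma)\le N(b/H,H^\gamma)$.
\end{Lem}

\begin{proof}
Let $S_wf=w\,I(f/w)$. Then $N(\kappa,w)$ and $A(w)$ are the maxima of $\|\kappa S_wf\|_p$ and $[S_wf]$ over $\|f\|_p\le1$. Part (a) follows from $\|\kappa F\|_p\le N(\kappa,1)[F]$. Part (b) follows from two applications of H\"older's inequality, the first of which gives
\[
S_{w_0^\theta w_1^{1-\theta}}f\le(S_{w_0}f)^\theta(S_{w_1}f)^{1-\theta}.
\]
By \eqref{mono}, $S_{H^\gamma}f$ is nondecreasing in $\gamma$, which gives (c). Finally, $N(b/H,H^\gamma)$ is the least constant in $\|bH^{\gamma-1}Ik\|_p\le N\|H^\gamma k\|_p$. Increasing $H$ decreases the left side and increases the right side, which gives (d).
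\end{proof}

The next lemma allows us to add weighted inequalities. This is how one passes from $d-1$ to $d$ parameters.

\begin{Lem}\label{lem:convex}
Let $\frac1p\le\gamma<1$ and $\theta=\frac1{\gamma p}$. Let $b=\sum_jb_j$ and $H=\sum_jH_j$ be convergent sums, with $H_j>0$. Suppose that, for all $j$,
\[
N(b_j/H_j,H_j^\gamma)\le M,\qquad N(b_j/H_j,1)\le M_0 .
\]
Then $N(b/H,H^\gamma)\le M^\theta\big(M_0\,A(H^\gamma)\big)^{1-\theta}$.
\end{Lem}

\begin{proof}
Let $\kappa_j=b_j/H_j$ and $w_j=(H_j^\gamma)^\theta(H^\gamma)^{1-\theta}$. Then $w_j^p=H_jH^{\gamma p-1}$, so $\sum_jw_j^p=H^{\gamma p}$. By Lemma \ref{lem:elem}\,(a),(b),
\[
N(\kappa_j,w_j)\le L:=M^\theta\big(M_0\,A(H^\gamma)\big)^{1-\theta}.
\]
Jensen's inequality gives $(b/H)^p\le\sum_j\kappa_j^pH_j/H$. Therefore
\[
\|bH^{\gamma-1}Ik\|_p^p\le\sum_j\|\kappa_jw_jIk\|_p^p\le L^p\sum_j\|w_jk\|_p^p=L^p\|H^\gamma k\|_p^p .\qedhere
\]
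\end{proof}

We need some notation for partial operators. For $B\subset\{1,\dots,d\}$, let $B^c$ be its complement, $Y_B=\prod_{i\in B}T_i$, and $\lambda_B=\prod_{i\in B}\lambda_i$. Let $I_B$ be the operator $I$ acting only in the variables from $B$, with $I_\emptyset$ the identity. A \emph{$B$-slice} is a set $Y_B\times\{z\}$, $z\in Y_{B^c}$, regarded as a product of $|B|$ trees with weight $\lambda_B$.

Let $A_B(w)$ be the maximum of $A(w)$ over all $B$-slices, and $A_\emptyset(w)=1$. Summing over slices, we see that for every $k$ there is $g$ with
\begin{equation}\label{AB}
w\,I_Bk\le I_Bg,\qquad\|g\|_p\le A_B(w)\|wk\|_p .
\end{equation}

On a single tree any two elements above $x$ are comparable, so $If\cdot Ik\le I(If\cdot k+f\cdot Ik)$. Applying this in each variable of a set $E$ gives the product rule
\begin{equation}\label{leibniz}
I_Ef\cdot I_Ek\le I_E\Big(\sum_{B\subset E}I_{E\setminus B}f\cdot I_Bk\Big).
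\end{equation}
Telescoping along a chain, and using $a^m-b^m\le ma^{m-1}(a-b)$ for $0\le b\le a$, we also get
\begin{equation}\label{power}
(I_{\{1\}}f)^m\le m\,I_{\{1\}}\big(f\,(I_{\{1\}}f)^{m-1}\big).
\end{equation}

The induction will be carried out on the following statement.

\smallskip
\noindent$(P_d)$ \textit{For every weighted product of $d$ trees, every $\frac1p\le\gamma<1$, and every $b>0$, there is $h>0$ with $\|h\|_p\le\|b\|_p$ such that $H=Ih$ satisfies $N(b/H,H^\gamma)\le Cm^d$.}

\begin{Lem}\label{lem:self}
Let $D\subset\{1,\dots,d\}$, and suppose that $(P_j)$ holds for $1\le j\le|D|$. Let $0\le\gamma<1$ and $f\not\equiv0$. Then there is $h>0$ with $h\ge f$ and $\|h\|_p\le4\|f\|_p$, such that
\[
A_D\big((Ih)^\gamma\big)\le Cm^{|D|}.
\]
\end{Lem}

\begin{proof}
Adding a constant, we may assume that $f>0$, at the cost of doubling $\|f\|_p$. If $D=\emptyset$, take $h=f$. Otherwise, by Lemma \ref{lem:elem}\,(c), we may assume that $\gamma\ge\frac1p$.

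Let $b>0$. For each nonempty $B\subset D$, apply $(P_{|B|})$ to $b$ on every $B$-slice, once with the exponent $\gamma$ and once with the exponent $\frac1p$. Let $\mathcal Sb>0$ be the sum of all the functions on $Y$ obtained in this way. Then $\|\mathcal Sb\|_p\le2^{d+1}\|b\|_p$. By Lemma \ref{lem:elem}\,(c),(d), for each such $B$ the function $F=I_B\mathcal Sb$ satisfies
\begin{equation}\label{slice}
N(b/F,F^\gamma)\le Cm^{|B|},\qquad N(b/F,1)\le N(b/F,F^{1/p})\le C
\end{equation}
on every $B$-slice.

Let $\epsilon=2^{-d-2}$, $f_0=f$, $f_{j+1}=\mathcal Sf_j$, and
\[
h=\sum_{j\ge0}\epsilon^jf_j,\qquad H=Ih,\qquad A=\max_{B\subset D}A_B(H^\gamma).
\]
Then $h\ge f$, $\|h\|_p\le2\|f\|_p$, and $1\le A<\infty$.

Fix a nonempty $B\subset D$ and a slice $Y_B\times\{z\}$. For $j\ge0$ and $z'\succeq z$, consider the following functions on $Y_B$:
\[
b_{j,z'}=\epsilon^j\lambda_{B^c}(z')f_j(\cdot,z'),\qquad H_{j,z'}=\epsilon^j\lambda_{B^c}(z')\,I_Bf_{j+1}(\cdot,z').
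\]
By \eqref{slice}, these pairs satisfy the hypotheses of Lemma \ref{lem:convex} with $M=Cm^{|D|}$ and $M_0=C$. So does the additional pair $(0,\epsilon^{-1}If(\cdot,z))$. The first components of all these pairs add up to $I_{B^c}h(\cdot,z)$, and the second components add up to $\epsilon^{-1}H(\cdot,z)$. Apply Lemma \ref{lem:convex} on each slice, and sum over the slices. With $\theta=\frac1{\gamma p}$, we obtain
\begin{equation}\label{mixed}
\|H^{\gamma-1}\,I_{B^c}h\cdot I_Bk\|_p\le Cm^{\theta|D|}A^{1-\theta}\|H^\gamma k\|_p\quad\text{for all }k .
\end{equation}
This also holds for $B=\emptyset$, since then $I_{B^c}h=H$.

Now let $E\subset D$. We apply \eqref{leibniz} to $H=I_E(I_{E^c}h)$ and $I_Ek$, and multiply by $H^{\gamma-1}$. Since $\gamma<1$, \eqref{mono} allows us to move this factor inside $I_E$:
\[
H^\gamma I_Ek\le I_E\Big(\sum_{B\subset E}H^{\gamma-1}\,I_{B^c}h\cdot I_Bk\Big).
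\]
Using \eqref{mixed} for $k$ supported on a single $E$-slice, we find that $A_E(H^\gamma)\le Cm^{\theta|D|}A^{1-\theta}$. Taking the maximum over $E$ gives $A^\theta\le Cm^{\theta|D|}$. Since $1/\theta\le p$, we conclude that $A\le Cm^{|D|}$.
\end{proof}

\begin{Lem}\label{lem:step}
If $(P_j)$ holds for $1\le j<d$, then \eqref{major2} and $(P_d)$ hold.
\end{Lem}

\begin{proof}
We first prove \eqref{major2}. Let $k\not\equiv0$, $K=Ik$, and $D=\{2,\dots,d\}$. By Lemma \ref{lem:self}, there is $H=Ih\ge K^m$ with $\|h\|_p\le4[K^m]$ and $A_D(H^\gamma)\le Cm^{d-1}$. Note that $K^{m-1}\le H^\gamma$. By \eqref{power} and \eqref{AB},
\[
K^m\le m\,I_{\{1\}}(K^{m-1}I_Dk)\le m\,I_{\{1\}}(H^\gamma I_Dk)\le m\,Ig,
\]
where
\[
\|g\|_p\le Cm^{d-1}\|H^\gamma k\|_p\le Cm^{d-1}[K^m]^\gamma\|k\|_* .
\]
Hence $[K^m]^{1-\gamma}\le C_1m^d\|k\|_*$ with $C_1=C_1(p,d)$. This is \eqref{major2}.

We turn to $(P_d)$. By homogeneity, we may assume that $\|b\|_p=1$. Let $a=\gamma p\in[1,p)$ and $M=3C_1m^d$, and let $e$ be the constant function with $\|e\|_p=1$. The sets
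\[
\mathcal X=\{\phi:\ \phi\ge(e/3)^a,\ \|\phi\|_{p/a}\le1\},\qquad
\mathcal Z=\Big\{\psi\ge0:\ \sum_Y\psi=1\Big\}
\]
are compact and convex. For $(\phi,\psi)\in\mathcal X\times\mathcal Z$, put $H=I(\phi^{1/a})$, $k=\psi^{1/p}$, and
\[
\Phi(\phi,\psi)=\sum_Y\Big(b^p\,(H^a)^{1-\frac1\gamma}(Ik)^p-M^pH^a\psi\Big)\lambda .
\]
Thus $\Phi=\|bH^{\gamma-1}Ik\|_p^p-M^p\|H^\gamma k\|_p^p$.

By Minkowski's inequality for exponents at most one, $(Ik)^p$ is concave in $\psi$, and $H^a$ is concave in $\phi$, at each point of $Y$. Each summand of $\Phi$ is a convex nonincreasing function of $H^a$. So $\Phi$ is continuous, convex in $\phi$, and concave in $\psi$. By the minimax theorem \cite{Si},
\begin{equation}\label{minimax}
\min_\phi\max_\psi\Phi=\max_\psi\min_\phi\Phi .
\end{equation}

Fix $\psi$, and let $K=Ik$. Choose $h_1,h_2$ of norm at most one such that $Ih_1\ge K^m/[K^m]$ and $\|(Ih_2)^\gamma k\|_p=\|k\|_*$. Let $h=\frac13(e+h_1+h_2)$, so that $\phi=h^a\in\mathcal X$. By \eqref{major2}, $H=Ih$ satisfies
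\[
H^{\gamma-1}K\le3^{1-\gamma}[K^m]^{1/m}\le3^{1-\gamma}C_1m^d\|k\|_*\le M\|H^\gamma k\|_p
\]
at every point. As $\|b\|_p=1$, it follows that $\Phi(\phi,\psi)\le0$.

By \eqref{minimax}, there is a single $\phi\in\mathcal X$ with $\Phi(\phi,\psi)\le0$ for all $\psi\in\mathcal Z$. Since $\Phi$ is homogeneous in $\psi$, the function $h=\phi^{1/a}$ has the properties required in $(P_d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:major}]
The hypothesis of Lemma \ref{lem:step} is empty for $d=1$. By induction, $(P_d)$ and \eqref{major2} hold for all $d$. Part (i) is Lemma \ref{lem:self} with $D=\{1,\dots,d\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
Let $\nu=G^{p-1}\tau$ and $U=W\nu$. We may assume that $\nu\ne0$.

Suppose first that $t\ge p$. Let $m=t/p$ and $k=\widehat\nu^{\,p'-1}$, so that $U=Ik$. Let $H=Ih$ with $\|h\|_p\le1$. By \eqref{mono}, $H^{\gamma(p-1)}\widehat\nu\le\widehat{\psi\tau}$, where $\psi=(H^\gamma G)^{p-1}$. By \eqref{dual} and H\"older's inequality,
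\[
\|H^\gamma k\|_p^p\le\int(H^\gamma G)^pd\tau\le\Big(\int H^pd\tau\Big)^\gamma\Big(\int G^td\tau\Big)^{\frac1m}\le\|G\|_{L^t(\tau)}^p .
\]
Thus $\|k\|_*\le\|G\|_{L^t(\tau)}$, and \eqref{major2} gives \eqref{discrete} with $C_t\le Ct^d$.

Suppose now that $p-1<t<p$, and allow $C$ to depend on $t$. Put
\[
X=[U^{t/p}],\qquad\gamma=\frac{(p-1)(p-t)}t\in(0,1).
\]
By Theorem \ref{thm:major}\,(i), there is $H=Ih\ge U^{t/p}$ with $\|h\|_p\le CX$ for which \eqref{major1} holds. Let $\nu_0=H^{-\gamma}\nu$. For every $k$,
\[
\sum k\,\widehat\nu\,\lambda=\int H^\gamma Ik\,d\nu_0\le[H^\gamma Ik]\,\|\widehat{\nu_0}\|_{p'}\le C\|H^\gamma k\|_p\|\widehat{\nu_0}\|_{p'} .
\]
Hence $g=(H^{-\gamma}\widehat\nu)^{p'-1}$ satisfies $\|g\|_p^p\le C\|\widehat{\nu_0}\|_{p'}^{p'}$.

Since $\gamma(p'-1)=\frac pt-1$, \eqref{mono} gives
\[
U=I(H^{\frac pt-1}g)\le H^{\frac pt-1}Ig .
\]
By \eqref{logconv}, $X\le(CX)^{1-t/p}\|g\|_p^{t/p}$. Therefore
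\begin{equation}\label{X}
X^p\le C\|g\|_p^p\le C\|\widehat{\nu_0}\|_{p'}^{p'} .
\end{equation}

We apply \eqref{dual} to the trace measure $U^{1-p}\nu$, with $\psi=H^{-\gamma}U^{p-1}$. Since $H^{\gamma p'}=H^{p(p-t)/t}\ge U^{p-t}$, we get
\[
\|\widehat{\nu_0}\|_{p'}^{p'}\le\int H^{-\gamma p'}U\,d\nu\le\int U^{t-p+1}G^{p-1}d\tau
\le(X^p)^{1-\frac{p-1}t}\|G\|_{L^t(\tau)}^{p-1}.
\]
The last step uses H\"older's inequality and $\int U^td\tau\le X^p$. Together with \eqref{X}, this gives $X^{p/t}\le C\|G\|_{L^t(\tau)}$.
\end{proof}

\section{Proofs of the main results}\label{sect:proofs}

We begin by transferring Theorem \ref{thm:discrete} to $\R^n$.

\begin{Lem}\label{lem:cont}
Let $\tau$ be a trace measure on $\R^n$, let $p-1<t<\infty$, and let $0\le G\in L^t(\tau)$. Put $\nu=G^{p-1}\tau$. Then there is $f\ge0$ with
\begin{equation}\label{cont1}
(\W\nu)^{t/p}\le\I f\ \text{ on }\R^n,\qquad\|f\|_{L^p}^{p/t}\le C_t\|G\|_{L^t(\tau)},
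\end{equation}
where $C_t\le Ct^d$ for $t\ge p$, with $C$ independent of $t$. Moreover,
\begin{equation}\label{cont2}
\int(\W\nu)^td\tau\le C_t^t\int G^td\tau,\qquad\int(\W\nu)^{t-p+1}d\nu\le C_t^{t-p+1}\int G^td\tau .
\end{equation}
\end{Lem}

\begin{proof}
Trace measures are locally finite, and hence so is $\nu$. By \eqref{lattices}, it suffices to prove \eqref{cont1} for $\W^\RR\nu$, where $\RR$ is one product lattice, and to add the resulting functions $f$. Constants raised to the power $p/t<p'$ do not affect the bound on $C_t$.

Let $T_i^N$ consist of those cubes of the $i$-th lattice that have side at least $2^{-N}$ and lie in a lattice cube of side $2^N$ meeting $B(0,N)$. Ordered by inclusion, these are trees. Their products $Y_N$ increase to $\RR$, and we equip them with the product weight $\lambda$ of Sec.~\ref{sect:pot}.

Let $\tau_N$ and $\nu_N$ be the measures on $Y_N$ that give each minimal rectangle $R$ the masses $\tau(R)$ and $\nu(R)$. By Lemma \ref{lem:dom}, $c\tau_N$ is a trace measure on $Y_N$, with $c>0$ independent of $N$. We have $\nu_N=G_N^{p-1}\tau_N$, where $G_N^{p-1}$ is the $\tau$-average of $G^{p-1}$ over each minimal rectangle. Since $t>p-1$, Jensen's inequality gives $\|G_N\|_{L^t(\tau_N)}\le\|G\|_{L^t(\tau)}$.

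The function $U_N=\sum_{R\in Y_N}\lambda(R)\nu(R)^{p'-1}\chi_R$ equals $W\nu_N$ on each minimal rectangle, and vanishes outside their union. By Theorem \ref{thm:discrete} and Lemma \ref{lem:dom}, there are $f_N\ge0$ with
\[
U_N^{t/p}\le\I f_N,\qquad\|f_N\|_{L^p}\le L:=\big(C_t\|G\|_{L^t(\tau)}\big)^{t/p}.
\]

We may assume that $L>0$. By weak compactness and Mazur's lemma, there are $f_\infty\ge0$ and convex combinations $\tilde f_j$ of $\{f_N\}_{N\ge j}$ with $\sum_j\|\tilde f_j-f_\infty\|_{L^p}\le L$. Let $f=f_\infty+\sum_j|\tilde f_j-f_\infty|$. Then $\|f\|_{L^p}\le2L$, and $\I f\ge\I\tilde f_j\ge U_j^{t/p}$ for all $j$. Since $U_j$ increases to $\W^\RR\nu$, \eqref{cont1} follows.

The first inequality in \eqref{cont2} follows from \eqref{cont1}, because $\tau$ is a trace measure. The second follows from the first by H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
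We may assume that $\mu\ne0$, so that $0<\W\mu<\infty$ $d\mu$-a.e. By Lemma \ref{lem:schur}, $\tau=c_0(\W\mu)^{1-p}\mu$ is a trace measure. We have $\mu=G^{p-1}\tau$ with $G=c_0^{-1/(p-1)}\W\mu$, and $\int G^td\tau=C\int(\W\mu)^{t-p+1}d\mu$. Now \eqref{cont1} gives \eqref{main1}. Applying Lemma \ref{lem:schur} to $\nu$ gives \eqref{main2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Let $\sigma\ne0$, $U=\W\sigma$, and $J=\int U^{r(p-1)/(p-r)}d\sigma$. If $J<\infty$, then H\"older's inequality and Lemma \ref{lem:schur} give
\[
\int(\I f)^rd\sigma\le\Big(\int(\I f)^pU^{1-p}d\sigma\Big)^{\frac rp}J^{1-\frac rp}\le C\|f\|_{L^p}^rJ^{1-\frac rp}.
\]

Conversely, suppose that \eqref{trace} holds. By Minkowski's inequality, $(\sum|\I f_j|^p)^{1/p}\le\I[(\sum|f_j|^p)^{1/p}]$. So $T=\I$ satisfies \eqref{maurey1}. Let $w$ be as in \eqref{maurey2}. Then $\tau=K^{-p}w^{-1}\sigma$ is a trace measure, and $\sigma=G^{p-1}\tau$ with $G^{p-1}=K^pw$. Take $t=\frac{p(p-1)}{p-r}>p-1$. Then $t-p+1=\frac{r(p-1)}{p-r}$, and \eqref{cont2} gives
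\[
J\le C\int G^td\tau=CK^{\frac{pr}{p-r}}\int w^{\frac r{p-r}}d\sigma\le CK^{\frac{pr}{p-r}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eq}]
Let $U=\W\sigma$, $J=\int U^{s(p-1)/(p-1-q)}d\sigma$, and $t=s-q+p-1$. Clearly (i) implies (ii).

(ii)$\Rightarrow$(iii). Since $q<s$, the measure $\omega=u^q\sigma$ is locally finite. It is nonzero, so $u\ge\W\omega>0$ $d\sigma$-a.e. By Lemma \ref{lem:schur}, $\tau=c_0u^{1-p}\omega$ is a trace measure. We have $\sigma=G^{p-1}\tau$ with $G^{p-1}=c_0^{-1}u^{p-1-q}$. Let $t_1=\frac{t(p-1)}{p-1-q}$, so that $t_1-p+1=\frac{s(p-1)}{p-1-q}$. By \eqref{cont2} with the exponent $t_1$,
\begin{equation}\label{lower}
J\le C\int G^{t_1}d\tau=C\int u^sd\sigma .
\end{equation}

(iii)$\Rightarrow$(iv). Let $0\le v\in L^s(\sigma)$. Take the trace measure $\tau=c_0U^{1-p}\sigma$, and write $v^q\sigma=G^{p-1}\tau$ with $G^{p-1}=c_0^{-1}v^qU^{p-1}$. We have
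\[
1-\frac{qt}{s(p-1)}=\frac{(s-q)(p-1-q)}{s(p-1)}=:\eta\in(0,1).
\]
By H\"older's inequality,
\[
\int G^td\tau=C\int v^{\frac{qt}{p-1}}U^{s-q}d\sigma\le C\|v\|_{L^s(\sigma)}^{\frac{qt}{p-1}}J^\eta .
\]
Since $t-s=p-1-q>0$, H\"older's inequality also gives
\[
\int\big(\W(v^qd\sigma)\big)^sd\sigma\le C\Big(\int\big(\W(v^qd\sigma)\big)^td\tau\Big)^{\frac st}J^{1-\frac st}.
\]
Combining these bounds with the first inequality in \eqref{cont2}, we obtain
\begin{equation}\label{upper}
\|\W(v^qd\sigma)\|_{L^s(\sigma)}\le CJ^{\frac{p-1-q}{s(p-1)}}\|v\|_{L^s(\sigma)}^{\frac q{p-1}} .
\end{equation}

(iv)$\Rightarrow$(i). Choose a ball $B$ with $\sigma(B)>0$. Then $\W(\chi_Bd\sigma)\ge c>0$ on $B$. Since $q<p-1$, the function $u_0=\epsilon\chi_B$ satisfies $u_0\le\W(u_0^qd\sigma)$ for small $\epsilon>0$. Hence the sequence $u_{j+1}=\W(u_j^qd\sigma)$ is nondecreasing. By (iv), and since $\frac q{p-1}<1$, it is bounded in $L^s(\sigma)$. By monotone convergence, its limit is a positive solution of \eqref{eq}.

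Finally, \eqref{two-sided} follows from \eqref{lower}, and from \eqref{upper} with $v=u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
If $\W\mu\le1$ $d\mu$-a.e., then $c_0\mu$ is a trace measure by Lemma \ref{lem:schur}. So it suffices to consider trace measures. By \eqref{cont1} with $G=1$,
\[
\capa\{\W\mu>\Lambda\}\le(Ct^d/\Lambda)^t\mu(\R^n),\qquad t\ge p .
\]
For large $\Lambda$, we choose $t$ with $Ct^d=\Lambda/e$, and obtain \eqref{exp}.

For sharpness, let $d\mu=c\prod_i|x_i|^{-\alpha_ip}\chi_{\{|x_i|<1\}}\,dx$. By the Stein--Weiss inequality \cite{SW},
\[
\int_{\R^{n_i}}(\I_{\alpha_i}f)^p|x_i|^{-\alpha_ip}dx_i\le C\int_{\R^{n_i}}f^p\,dx_i .
\]
Applying it in each variable shows that $\mu$ is a trace measure if $c$ is small.

Let $E_\epsilon=\{x:|x_i|<\epsilon\text{ for all }i\}$, with $\epsilon<\frac14$. If $x\in E_\epsilon$ and $2\epsilon<\rho_i<1$ for all $i$, then $\mu(B(x,\rho))\ge c\prod_i\rho_i^{\beta_i}$. Hence $\W\mu\ge c\log^d\frac1{2\epsilon}$ on $E_\epsilon$. On the other hand, $\capa(E_\epsilon)\ge\mu(E_\epsilon)=c\,\epsilon^{\beta_1+\dots+\beta_d}$. Thus $\capa\{\W\mu>\Lambda\}\ge\exp(-C\Lambda^{1/d})$ for all large $\Lambda$.
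\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:disc}]
Let $k(z,\zeta)$ be the kernel of $V$. We follow the reduction in \cite[Sec.~2]{MPVZ}. In an equivalent norm, $\mathcal D(\D^d)$ has the reproducing kernel $\prod_i\big(c+\log\frac1{1-z_i\bar\zeta_i}\big)$. If $c=c(d)$ is large, its real part and its modulus are both comparable to $k$. Hence $\mathcal D(\D^d)$ embeds in $L^2(\tau)$ if and only if
\begin{equation}\label{carleson}
\iint k(z,\zeta)\psi(z)\psi(\zeta)\,d\tau(z)\,d\tau(\zeta)\le C\int\psi^2d\tau,\qquad\psi\ge0 .
\end{equation}

Suppose that $V\mu\in L^{r/(2-r)}(\mu)$. By Schur's test with the test function $V\mu$, the measure $\tau=(V\mu)^{-1}\mu$ satisfies \eqref{carleson}. The embedding in $L^r(\mu)$ follows from H\"older's inequality, as in the proof of Theorem \ref{thm:trace}.

Conversely, suppose that the embedding is bounded. By Khintchine's inequality, every bounded operator from a Hilbert space to $L^r(\mu)$ satisfies \eqref{maurey1} with $p=2$. By \eqref{maurey2}, $\mu=w\tau$, where $\tau$ satisfies \eqref{carleson} and $w\in L^t(\tau)$, $t=\frac2{2-r}>1$.

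For a product $\RR$ of dyadic lattices on the circle, let $k^\RR(z,\zeta)$ be the number of $R\in\RR$ whose Carleson box $S(R)$ contains both $z$ and $\zeta$. By the one-third trick, $k\approx\max_\RR k^\RR$ for finitely many $\RR$. Truncate $\RR$ at depth $N$ in each variable, take $\lambda=1$, and send each $z$ to the smallest remaining $R$ with $z\in S(R)$. Let $\tau_N$ and $\mu_N$ be the images of $\tau$ and $\mu$.

By \eqref{carleson}, a fixed multiple of $\tau_N$ satisfies \eqref{dual} with $p=2$. The density of $\mu_N$ with respect to $\tau_N$ is a conditional expectation of $w$. Theorem \ref{thm:discrete} therefore gives $\int(W\mu_N)^td\tau_N\le C\int w^td\tau$. As $N\to\infty$, the value of $W\mu_N$ at the image of $z$ increases to $\int k^\RR(z,\zeta)\,d\mu(\zeta)$. Hence $V\mu\in L^t(\tau)$, and
\[
\int(V\mu)^{\frac r{2-r}}d\mu=\int(V\mu)^{t-1}w\,d\tau<\infty
\]
by H\"older's inequality.
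\end{proof}

\begin{thebibliography}{AMPVZ}

\bibitem[AH]{AH} D. R. Adams and L. I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, Berlin, 1996.

\bibitem[AMPS]{AMPS} N. Arcozzi, P. Mozolyako, K.-M. Perfekt and G. Sarfatti, \emph{Bi-parameter potential theory and Carleson measures for the Dirichlet space on the bidisc}, arXiv:1811.04990.

\bibitem[AMPVZ]{AMPVZ} N. Arcozzi, P. Mozolyako, G. Psaromiligkos, A. Volberg and P. Zorin-Kranich, \emph{Bi-parameter Carleson embeddings with product weights}, arXiv:1906.11150.

\bibitem[BK]{BK} H. Brezis and S. Kamin, \emph{Sublinear elliptic equations in $\R^n$}, Manuscripta Math. 74 (1992).

\bibitem[CV1]{CV1} D. T. Cao and I. E. Verbitsky, \emph{Finite energy solutions of quasilinear elliptic equations with sub-natural growth terms}, Calc. Var. PDE 52 (2015).

\bibitem[CV2]{CV2} D. T. Cao and I. E. Verbitsky, \emph{Nonlinear elliptic equations and intrinsic potentials of Wolff type}, J. Funct. Anal. 272 (2017).

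\bibitem[COV]{COV} C. Cascante, J. M. Ortega and I. E. Verbitsky, \emph{Trace inequalities of Sobolev type in the upper triangle case}, Proc. London Math. Soc. 80 (2000).

\bibitem[GR]{GR} J. Garc\'ia-Cuerva and J. L. Rubio de Francia, \emph{Weighted Norm Inequalities and Related Topics}, North-Holland, Amsterdam, 1985.

\bibitem[GV]{GV} A. Grigor'yan and I. E. Verbitsky, \emph{Pointwise estimates of solutions to nonlinear equations for nonlocal operators}, Ann. Sc. Norm. Super. Pisa 20 (2020).

\bibitem[HS]{HS} T. Hara and A. Seesanea, \emph{Existence of minimal solutions to quasilinear elliptic equations with several sub-natural growth terms}, Nonlinear Anal. 197 (2020).

\bibitem[HW]{HW} L. I. Hedberg and T. H. Wolff, \emph{Thin sets in nonlinear potential theory}, Ann. Inst. Fourier 33 (1983).

\bibitem[HLP]{HLP} T. Hyt\"onen, M. Lacey and C. P\'erez, \emph{Sharp weighted bounds for the $q$-variation of singular integrals}, Bull. London Math. Soc. 45 (2013).

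\bibitem[KM]{KM} T. Kilpel\"ainen and J. Mal\'y, \emph{The Wiener test and potential estimates for quasilinear elliptic equations}, Acta Math. 172 (1994).

\bibitem[Mau]{Mau} B. Maurey, \emph{Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$}, Ast\'erisque 11 (1974).

\bibitem[MPV]{MPV} P. Mozolyako, G. Psaromiligkos and A. Volberg, \emph{Multi-parameter Carleson embeddings for $p\ne2$ on $T^2$ or for $p=2$ on $T^4$ and why the proofs fail}, arXiv:2108.04789.

\bibitem[MPVZ]{MPVZ} P. Mozolyako, G. Psaromiligkos, A. Volberg and P. Zorin-Kranich, \emph{Carleson embedding on tri-tree and on tri-disc}, arXiv:2001.02373.

\bibitem[MV]{MV} P. Mozolyako and A. Volberg, \emph{Differences between the potential theories on a tree and on a bi-tree}, arXiv:2109.00021.

\bibitem[PP]{PP} M. Paparizos and G. Psaromiligkos, \emph{Weighted Carleson embedding on product of trees in general dimension}, arXiv:2611.29082.

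\bibitem[QV]{QV} S. Quinn and I. E. Verbitsky, \emph{A sublinear version of Schur's lemma and elliptic PDE}, Anal. PDE 11 (2018).

\bibitem[RdF]{RdF} J. L. Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. 106 (1984).

\bibitem[SV]{SV} A. Seesanea and I. E. Verbitsky, \emph{Solutions in Lebesgue spaces to nonlinear elliptic equations with subnatural growth terms}, St. Petersburg Math. J. 31 (2020).

\bibitem[Si]{Si} M. Sion, \emph{On general minimax theorems}, Pacific J. Math. 8 (1958).

\bibitem[SW]{SW} E. M. Stein and G. Weiss, \emph{Fractional integrals on $n$-dimensional Euclidean space}, J. Math. Mech. 7 (1958).

\bibitem[TY]{TY} H. Tanaka and K. Yabuta, \emph{The $n$ linear embedding theorem for dyadic rectangles}, Ann. Acad. Sci. Fenn. Math. 44 (2019).

\bibitem[V1]{V1} I. E. Verbitsky, \emph{Nonlinear potentials and trace inequalities}, Oper. Theory Adv. Appl. 110 (1999).

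\bibitem[V2]{V2} I. E. Verbitsky, \emph{Sublinear equations and Schur's test for integral operators}, Oper. Theory Adv. Appl. 261 (2018).

\bibitem[V3]{V3} I. E. Verbitsky, \emph{Wolff's inequality for intrinsic nonlinear potentials and quasilinear elliptic equations}, arXiv:1812.03418.

\end{thebibliography}
\end{document}
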